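# Local units split: a short proof of Osmond's bistability theorem, and a correction to the (terminally connected, pro-étale) factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Osmond's theorem that a pseudofunctor is bistable if and only if it is a local right biadjoint. It consists of one splitting lemma, applied twice. The other theorem announced in the abstract of Osmond's paper says that every geometric morphism factors as a terminally connected morphism followed by a pro-étale one. We show that this is false. It becomes true when transfinite composites of pro-étale morphisms are allowed, and no bound on their length suffices.

## 1. Results and previous work

### Bistability

The title theorem of [O21] is the following (Theorem 1.2.4 there).

**Theorem A.** *A pseudofunctor between arbitrary bicategories is bistable if and only if it is a local right biadjoint.*

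For ordinary categories this belongs to the theory of Diers, Taylor and Weber [D, T, We04]; see also [O20, §1] and [FGP, Theorem 8.7]. Weber [We07] and Walker [Wa] study different two-dimensional notions.

The only proof of Theorem A that I know is Osmond's. In one direction it constructs the local left biadjoints on cells of each dimension. In the other it constructs a Beck–Chevalley mate and its pseudo-inverse, pastes these into diagonal fillers, and treats morphisms of fillers separately.

The proof in §2 needs none of these constructions. Once the definitions are in place, it writes down a single composite 2-cell. Its only outside input is the Yoneda description of biadjoints by universal arrows. The Beck–Chevalley condition becomes a corollary.

The splitting lemma is a form of the fact that every map into an initial object has a section. Related retraction arguments occur in [O20, §1] and [O21, Proposition 1.1.4]. The simplification comes from stating it for the underlying 1-cell of a local unit, so that it applies in every slice with no compatibility to check.

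### The factorization theorem

Theorem 5.4.10 of [O21] asserts that every geometric morphism factors as a terminally connected morphism followed by a pro-étale one. This is also the main theorem of Caramello and Osmond [CO]. The case of essential morphisms, where the second factor is étale, is due to Caramello [C, §4.7].

**The general assertion is false**, so I do not prove it as stated. The case λ = 1 of the next theorem refutes it. Towers are defined in §3.

**Theorem B.** *For every ordinal λ there is a topological space D such that Sh(D) → Set does not factor as a terminally connected morphism followed by a pro-étale tower of length λ. For λ = 1, one can take a sequence converging to two distinct limits.*

**Theorem C.** *Terminally connected morphisms and pro-étale towers form a bifactorization system on Grothendieck topoi. In particular, every f: ℰ → ℱ factors essentially uniquely as a terminally connected morphism followed by a pro-étale tower.*

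*If the global sections functor of ℰ preserves κ-filtered colimits, for an infinite regular cardinal κ, then length κ suffices. If it preserves filtered colimits, then length 1 suffices, so the original assertion holds for f.*

The left class of a bifactorization system determines the right class. Thus Theorem C is the only repair that keeps the terminally connected morphisms as left class. To my knowledge Theorem B and the transfinite factorization are new.

Finally, §5 derives the two remaining theorems of [O21], on inclusions of left objects.

## 2. Proof of Theorem A

### Definitions

We suppress coherence constraints. The symbol ≅ denotes an invertible 2-cell, and a dot denotes vertical composition.

The pseudoslice 𝒞/C has as objects the 1-cells into C. A 1-cell a → u is a pair **w** = (w, ω) with ω: a ≅ uw. A 2-cell (w, ω) ⇒ (w′, ω′) is a 2-cell σ: w ⇒ w′ with (uσ)·ω = ω′. Bold letters denote 1-cells of pseudoslices, and the same plain letters denote their underlying 1-cells.

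A pseudofunctor U: 𝒜 → ℬ is a *local right biadjoint* if every induced pseudofunctor U_A: 𝒜/A → ℬ/UA has a left biadjoint. A 1-cell **n**: f → U_A(a) is *universal* if, for every u in 𝒜/A, the functor

$$(\mathcal A/A)(a,u)\longrightarrow(\mathcal B/UA)(f,U_Au),\qquad \mathbf w\longmapsto U_A(\mathbf w)\,\mathbf n \tag{1}$$

is an equivalence. We then call n a *local unit*.

We use two standard consequences of the bicategorical Yoneda lemma, valid for any pseudofunctor G ([S, §1]; see also [F, Chapter 9]).

- **(Y1)** G has a left biadjoint if and only if every object of its codomain has a universal arrow to G.
- **(Y2)** Let **m**: f → Gb be universal. Every **n**: f → Ga has a factorization **n** ≅ G(**s**)**m**, unique up to a unique compatible invertible 2-cell. Moreover, **n** is universal if and only if **s** is an equivalence.

Fix n: B → UX, and 1-cells v: X → A and u: Y → A of 𝒜.

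- A *square* is a pair (g, α) with g: B → UY and α: U(v)n ≅ U(u)g.
- A *morphism of squares* is a 2-cell φ: g ⇒ g′ with (U(u)φ)·α = α′.
- A *filler* of (g, α) consists of w: X → Y, ω: v ≅ uw and ν: U(w)n ≅ g with α = (U(u)ν)·(U(ω)n).

The 1-cell n is *generic* [O21, Definition 1.2.1] if the following hold for all v and u.

1. Every square has a filler.
2. Given a morphism of squares φ and fillers of its source and target, there is a unique σ: w ⇒ w′ with (uσ)·ω = ω′ and ν′·(U(σ)n) = φ·ν.

Taking φ to be an identity shows that fillers are unique up to a unique compatible invertible 2-cell.

Finally, U is *bistable* if every f: B → UA has a factorization f ≅ U(a)n with n generic, and such factorizations are essentially unique. The last condition means that any two are related by an equivalence in 𝒜 and compatible invertible 2-cells, these data being unique up to a unique invertible 2-cell. (Definition 1.2.3 of [O21] omits the word "generic", but the introduction and the proof there use it.)

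Put **n**_v = (n, id): U(v)n → U_A(v), and consider the functor (1) for **n**_v. Its target is exactly the category of squares. A filler is an object of its source together with an isomorphism from its image to the given square. So conditions 1 and 2 say that this functor is essentially surjective and fully faithful:

$$n\text{ is generic}\iff \mathbf n_v\text{ is universal for every }v\text{ with domain }X. \tag{2}$$

### The proof

**Lemma 1 (factorizations lift).** *Let **g**: f → h and **k**: e → h be 1-cells of a pseudoslice. If g ≅ km, then m underlies a 1-cell **m**: f → e with **g** ≅ **km**.*

*Proof.* Write **g** = (g, γ), **k** = (k, δ) and θ: g ≅ km. Put

$$\mathbf m=\big(m,\ (\delta^{-1}m)\cdot(h\theta)\cdot\gamma\big).$$

Then θ is a 2-cell **g** ≅ **km** of the pseudoslice. ∎

**Lemma 2 (splitting).** *Let n be a local unit, and suppose n ≅ U(s)m. Then there is a 1-cell t with st ≅ 1 and m ≅ U(t)n.*

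*Proof.* Let n underlie the universal arrow **n**: f → U_A(a), and put **s** = (s, id): as → a. Lemma 1 gives **m** with **n** ≅ U_A(**s**)**m**. Since (1) is essentially surjective, **m** ≅ U_A(**t**)**n** for some **t**: a → as. Hence U_A(**st**)**n** ≅ **n**. Since (1) is fully faithful, **st** ≅ 1. ∎

**Proof of Theorem A.** A generic factorization f ≅ U(a)n is a 1-cell f → U_A(a). It is the composite of an equivalence f → U(a)n with **n**_a, so it is universal by (2). By (Y1), a bistable pseudofunctor is therefore a local right biadjoint. By (Y2), essential uniqueness of generic factorizations is automatic.

Conversely, let U be a local right biadjoint. Every f: B → UA factors as U(a)n with n a local unit, so it suffices to prove that local units are generic.

Let n: B → UX be a local unit, and let v: X → A be arbitrary. Choose a universal arrow **m**: U(v)n → U_A(b), and write

$$\mathbf n_v\cong U_A(\mathbf s)\,\mathbf m .$$

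Lemma 2, applied to n, gives t with st ≅ 1 and m ≅ U(t)n. Lemma 2, applied now to m, gives s′ with ts′ ≅ 1. By Lemma 1 these lift to **st** ≅ 1 and **ts′** ≅ 1 in 𝒜/A. Then **s** ≅ **sts′** ≅ **s′**, so **s** is an equivalence with inverse **t**.

By (Y2), **n**_v is universal. By (2), n is generic. ∎

**Corollary (Beck–Chevalley).** *Suppose each U_A has a left biadjoint L_A. For f: B → UA and u: A → A′, the comparison L_{A′}(U(u)f) → uL_A(f) is an equivalence.*

*Proof.* Let n be the local unit of f. Then U(u)f ≅ U(uL_A(f))n is a generic factorization, hence universal. Apply (Y2). ∎

## 3. The counterexample

### Definitions and standard facts

All topoi are Grothendieck topoi. We write Γ = Hom(1, −), and "section" means global section.

A geometric morphism t: ℰ → ℳ is *terminally connected* if the canonical map ΓZ → Γt\*Z is bijective for every Z in ℳ. By the Yoneda lemma this is the only natural map Γ → Γt\*, so the definition agrees with that of [O21].

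A morphism is *pro-étale* if it is, up to equivalence, the projection bilim_i 𝒢/Y_i → 𝒢 for a small cofiltered diagram (Y_i) in 𝒢 [O21, 5.4.6–5.4.7].

A *pro-étale tower of length λ* is the composite ℳ_λ → ℳ_0 of an inverse system (ℳ_β), β ≤ λ, such that:

- each ℳ_{β+1} → ℳ_β is pro-étale;
- ℳ_β = bilim_{α<β} ℳ_α at each limit ordinal β.

We use two classical facts.

- **(T1)** [SGA4, IV 5.12] The category Geom(ℋ, 𝒢/Y) is equivalent to the category of pairs (g, y) with g: ℋ → 𝒢 and y ∈ Γg\*Y. Morphisms of pairs are the transformations g\* ⇒ g′\* carrying y to y′. The inverse image functor of (g, y) sends Z → Y to the fibre of g\*Z → g\*Y over y.
- **(T2)** [SGA4, VI §8.2] Every small cofiltered diagram of topoi has a bilimit. Its underlying category is the bilimit of the underlying categories along the direct image functors.

In particular, for ℳ = bilim_i 𝒢/Y_i,

$$\mathrm{Geom}(\mathcal H,\mathcal M)\simeq\Big\{(g,y)\ :\ g\colon\mathcal H\to\mathcal G,\ \ y\in\lim_i\Gamma g^*Y_i\Big\}. \tag{3}$$

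### Proof of Theorem B

Let D = (λ × ℕ) ⊔ {a, b}. The point (β, k) has *level* β, and a and b have level λ. Declare a subset open if, whenever it contains a point of level γ, it contains all but finitely many points of each level β < γ.

This is a topology in which points are closed. Write D_{<β} and D_{≥β} for the subspaces defined by level. If x has level β, then D_{<β} ∪ {x} is open.

Let (ℳ_β), β ≤ λ, be a tower with ℳ_0 = Set. Let t: Sh(D) → ℳ_λ be a geometric morphism, with components t_β: Sh(D) → ℳ_β.

**Step 1: the points ta and tb are isomorphic.**

By (3) and induction, each category Geom(ℋ, ℳ_β) is equivalent to a set. At a limit ordinal this set is the limit of the earlier ones.

We prove by induction that t_β is *constant* on D_{≥β}, meaning that its restriction factors through Set. This is trivial for β = 0. At a limit ordinal β, the restriction of t_β and the constant morphism with value t_β a agree in every earlier ℳ_α, so they agree.

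Suppose β < λ and t_β is constant on D_{≥β}, with value x: Set → ℳ_β. Write ℳ_{β+1} = bilim_i ℳ_β/Y_i. By (3), the restriction of t_{β+1} to D_{≥β} is a compatible family of locally constant functions

$$D_{\ge\beta}\longrightarrow x^*Y_i .$$

Any two neighbourhoods of points of D_{≥β+1} meet in level β. So each of these functions is constant on D_{≥β+1}. Their values define a point of ℳ_{β+1}, and t_{β+1} is constant on D_{≥β+1} with that value.

Since D_{≥λ} = {a, b}, we obtain ta ≅ tb.

**Step 2: if t is terminally connected, then ta and tb are not isomorphic.**

Let 𝒪 be the family of opens of D of the form t\*S, with S a subobject of 1 in ℳ_λ. It is closed under unions. We claim that, for opens V and W,

$$V\cup W=D\ \text{ and }\ V\cap W\in\mathcal O\quad\Longrightarrow\quad V\in\mathcal O. \tag{4}$$

Write V ∩ W = t\*S. Let P = 1 ⊔_S 1 be the pushout, with coprojections e_0 and e_1. The sheaf t\*P has one-element stalks on V ∩ W and two-element stalks elsewhere. Hence t\*e_0 on V and t\*e_1 on W glue to a section of t\*P, which agrees with t\*e_0 exactly on V.

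By terminal connectedness this section is t\*e for some e: 1 → P. Thus V is the inverse image of the equalizer of e and e_0. This proves (4).

Suppose D_{<β} ∈ 𝒪 and x has level β. Applying (4) with W = D ∖ {x} gives D_{<β} ∪ {x} ∈ 𝒪. Taking unions, induction gives D_{<λ} ∈ 𝒪, and then D_{<λ} ∪ {a} ∈ 𝒪. This open contains a but not b, so ta and tb are not isomorphic.

Steps 1 and 2 show that t is not terminally connected. ∎

**Where the original proof fails.** The proof in [O21] checks that sections lift only for the objects of a site of the middle topos. This does not imply lifting for all sheaves.

For λ = 1, with finite sets as a site for Set, that construction gives Sh(D) → Sh(K) → Set. Here K = ℕ ∪ {∞} is the one-point compactification. The local homeomorphism D → K is a sheaf on K with two sections. Its pullback to D has four, because a and b can be sent independently to a or b.

## 4. Proof of Theorem C

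We iterate the construction of [O21], using an accessibility argument as in [CO] to keep it small. The iteration follows Quillen's small object argument.

Topoi are locally presentable [AR]. So we may fix an infinite regular cardinal κ such that Γ: ℰ → Set preserves κ-filtered colimits. Say that l: ℰ → ℳ *lifts sections of Z* if ΓZ → Γl\*Z is surjective.

**Lemma 3.** *Let ℳ = bilim_i ℳ_i be a small κ-cofiltered bilimit, with projections p_i. Suppose l: ℰ → ℳ lifts sections of every object pulled back from some ℳ_i. Then l is terminally connected.*

*Proof.* By (T2), for Z and Z′ in ℳ,

$$\mathrm{Hom}(Z,Z')=\lim_i\mathrm{Hom}(p_{i*}Z,p_{i*}Z')=\lim_i\mathrm{Hom}(p_i^*p_{i*}Z,Z').$$

So Z is the κ-filtered colimit of the objects $p_i^*p_{i*}Z$. The functor Γl\* preserves this colimit, and l lifts sections of each term. Hence l lifts sections of Z.

For injectivity, let z, z′: 1 → Z satisfy l\*z = l\*z′. Their equalizer has a section after applying l\*. By the surjectivity just proved it has a section, so z = z′. ∎

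**Lemma 4.** *Every g: ℰ → 𝒢 factors through a pro-étale morphism bilim_i 𝒢/Y_i → 𝒢 by a morphism l that lifts sections of every object pulled back from some 𝒢/Y_i.*

*Proof.* Consider the category of pairs (Y, y) with Y in 𝒢 and y ∈ Γg\*Y. It has finite limits, since Γg\* is left exact.

Choose a regular μ ≥ κ such that 𝒢 is locally μ-presentable. Since Γg\* preserves μ-filtered colimits, every pair receives a map from one with Y μ-presentable. Up to isomorphism there is only a set of these. Close this set under finite limits to obtain a small full subcategory I, which is cofiltered.

Write its objects as i = (Y_i, y_i). By (3), the family (y_i) defines a lift l: ℰ → bilim_i 𝒢/Y_i of g.

Let Z → Y_i be an object of 𝒢/Y_i. By (T1), a section of its pullback to ℰ is an element z ∈ Γg\*Z over y_i. Choose h: (Y_j, y_j) → (Z, z) with j in I. The composite (Y_j, y_j) → (Y_i, y_i) lies in I because I is full.

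Now h is a section of the pullback of Z to 𝒢/Y_j. Pulling it back to the bilimit gives a section whose image under l\* is g\*(h)y_j = z. ∎

**Existence.** Given f: ℰ → ℱ, put ℳ_0 = ℱ and l_0 = f. Obtain l_{β+1}: ℰ → ℳ_{β+1} by applying Lemma 4 to l_β, and take bilimits at limit ordinals.

For Z in ℳ_β with β < κ, every section of its pullback to ℰ lifts to ℳ_{β+1}, and therefore to ℳ_κ. The ordinal κ is κ-filtered, so l_κ is terminally connected by Lemma 3.

If κ = ω, Lemma 3 applies directly to the bilimit in Lemma 4. In that case l_1 is already terminally connected.

**Orthogonality and uniqueness.** For t: ℋ′ → ℋ and p: ℳ → 𝒢, the relation t ⊥ p means that

$$\begin{array}{ccc}\mathrm{Geom}(\mathcal H,\mathcal M)&\longrightarrow&\mathrm{Geom}(\mathcal H',\mathcal M)\\ \downarrow&&\downarrow\\ \mathrm{Geom}(\mathcal H,\mathcal G)&\longrightarrow&\mathrm{Geom}(\mathcal H',\mathcal G)\end{array}$$

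is a bipullback. Let p be pro-étale. By (3), the vertical functors are discrete opfibrations up to equivalence. The induced map on the fibre over g is

$$\lim_i\Gamma g^*Y_i\longrightarrow\lim_i\Gamma t^*g^*Y_i .$$

If t is terminally connected, this is bijective, so t ⊥ p. Bipullback squares are closed under pasting and under bilimits. Hence t is orthogonal to every pro-étale tower.

Both classes are closed under invertible 2-cells and under composition with equivalences. They are orthogonal, and every morphism factors. They therefore form a bifactorization system, and factorizations are essentially unique. ∎

## 5. Inclusions of left objects

The following statement contains Theorems 4.2.5 and 4.3.2 of [O21]. The argument is Osmond's, shortened by the tools of §2.

Let (ℒ, ℛ) be a bifactorization system on 𝒞. Let ℒ′ ⊆ ℒ be a class such that gl ≅ l′, with l ∈ ℒ and l′ ∈ ℒ′, implies g ∈ ℒ′. The standard cancellation property of left classes says that ℒ′ = ℒ is allowed.

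For an object C, let 𝒮 be the locally full sub-bicategory of 𝒞/C whose objects lie in ℒ′ and whose 1-cells have underlying 1-cell in ℒ.

**Proposition 5.** *The inclusion 𝒮^op → (𝒞/C)^op is bistable.*

*Proof.* Orthogonality passes to 𝒞/C. Indeed, let **l** and **r** be 1-cells of 𝒞/C with l: X → X′ and l ⊥ r. Their square of hom-categories is the iso-fibre of a map between two bipullback squares. The first is the square for l and r in 𝒞. The second has columns the identities of 𝒞(X′, C) and 𝒞(X, C). So **l** ⊥ **r**.

Given **f**: a → b with a in 𝒮, factor f ≅ rl with l ∈ ℒ and r ∈ ℛ. By Lemma 1, **f** ≅ **rl**, where **r** = (r, id): br → b. Since (br)l ≅ a, the object br lies in 𝒮.

Orthogonality supplies the fillers and 2-cells required for **r** to be generic in the opposite bicategory. Each filler satisfies wu ≅ v with u, v ∈ ℒ, so it lies in 𝒮 by cancellation. Essential uniqueness is automatic, as shown in §2. ∎

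In particular, the application in [O21, Proposition 5.4.11] survives the correction. A topos is local when its functor Γ preserves all colimits. Its morphism to Set is then terminally connected. If t: ℰ → ℳ is terminally connected and ℰ is local, then ℳ is local, because Γ ≅ Γt\*.

Theorem C and Proposition 5, with C = Set, now show that the inclusion of local topoi and terminally connected morphisms into all topoi is bistable after passing to opposites. By the last sentence of Theorem C, its generic morphisms are pro-étale.

## References

- [AR] J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.
- [C] O. Caramello, *Denseness conditions, morphisms and equivalences of toposes*, arXiv:1906.08737.
- [CO] O. Caramello and A. Osmond, *On a (terminally connected, pro-etale) factorization of geometric morphisms*, arXiv:2502.04213.
- [D] Y. Diers, *Catégories localisables*, thesis, Université Paris 6, 1977.
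- [F] T. M. Fiore, *Pseudo limits, biadjoints, and pseudo algebras*, Mem. Amer. Math. Soc. 182 (2006).
- [FGP] M. Fiore, Z. Galal and H. Paquet, *Stabilized profunctors and stable species of structures*, arXiv:2303.04795.
- [O20] A. Osmond, *On Diers's theory of Spectrum I: Stable functors and right multi-adjoints*, arXiv:2012.00853.
- [O21] A. Osmond, *Local right biadjoints, bistable pseudofunctors and 2-geometries for Grothendieck topoi*, arXiv:2108.12697.
- [S] R. Street, *Fibrations in bicategories*, Cahiers Topologie Géom. Différentielle 21 (1980), 111–160.
- [SGA4] M. Artin, A. Grothendieck and J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Lecture Notes in Math. 269 and 270, Springer, 1972.
- [T] P. Taylor, *The trace factorisation of stable functors*, manuscript.
- [Wa] C. Walker, *Lax familial representability and lax generic factorizations*, arXiv:1812.09661.
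- [We04] M. Weber, *Generic morphisms, parametric representations and weakly cartesian monads*, Theory Appl. Categ. 13 (2004), 191–234.
- [We07] M. Weber, *Familial 2-functors and parametric right adjoints*, Theory Appl. Categ. 18 (2007), 665–732.
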